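\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\gen}{\mathcal{A}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\In}{\mathrm{In}}
\newcommand{\Cor}{\mathrm{Cor}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\sevo}{\langle V_0;V_1,\dots,V_k\,\&\,B\rangle}
\newcommand{\spec}[3]{\{#1\}\ #2\ \{#3\}}

\begin{document}

\title{A Complete Differential Invariant Rule\\ for Stochastic Differential Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Deductive verification of hybrid systems relies on invariants of their continuous dynamics. For polynomial ordinary differential equations, invariance of an arbitrary semialgebraic set is decidable. For stochastic differential equations (SDEs), the known exact criteria for almost-sure invariance require the set to be closed or its boundary to be regular. In this paper, we prove that almost-sure invariance of an \emph{arbitrary} semialgebraic set under a polynomial SDE is decidable, for every open semialgebraic evolution domain. The noise may be degenerate and solutions may explode. The decision procedure is a sound and complete proof rule whose premises are formulas of real arithmetic. It rests on a computable set of states that the SDE never visits at a positive time, although its deterministic control system may. We also obtain an exact support theorem for semialgebraic targets, which reduces almost-sure safety to a statement about ordinary differential equations. Finally, we show that openness of the domain cannot be dropped: with closed domains, invariance is undecidable for one fixed SDE and one fixed set.
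\end{abstract}

\noindent\textbf{Keywords:} stochastic hybrid systems, differential invariants, completeness, decidability, support theorem

\section{Introduction}

\emph{Stochastic hybrid systems} combine discrete control with continuous motion disturbed by noise. Their continuous parts are modelled by stochastic differential equations (SDEs). Since these can rarely be solved, a proof that a system is safe with probability one needs an \emph{invariant}, a set of states that the SDE almost surely does not leave.

Without noise, invariants are well understood. Liu, Zhan and Zhao~\cite{LZZ} proved that invariance of any semialgebraic set under a polynomial ordinary differential equation (ODE), with any semialgebraic evolution domain, is decidable. Their criterion underlies the complete invariant rules of differential dynamic logic~\cite{PT} and of hybrid Hoare logic~\cite{HHL}. As far as we know, the corresponding decision problem for SDEs has remained open.

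A \emph{closed} set is invariant for an SDE exactly when it is invariant for the control system obtained by replacing the noise with an input~\cite{SV,DF}. Assertions, however, contain strict inequalities and disequalities, and for them this reduction fails. There are three obstacles.
\begin{itemize}
\item The control system reaches sets that the SDE misses. Planar Brownian motion preserves $(x,y)\neq(0,0)$, although an input can steer any point to the origin.
\item The dimension of a set does not determine whether it is missed. The SDE $dx=dW$, $dy=0$ does not preserve $(x,y)\neq(0,0)$. The relevant dimension is measured inside certain integral manifolds, which need not be semialgebraic.
\item An invariant must be preserved from \emph{all} of its states, including its singular points.
\end{itemize}

In this paper, we overcome these obstacles. One estimate in our proof loosely follows a test from the discrete completeness proof of Zhan, Jin, Zhan, Wang and Guelev~\cite{HHL}. Building on Platzer~\cite{P12}, they detect that an ODE reaches the boundary of its domain by testing an Euler approximation against a margin $\epsilon$ which absorbs the approximation error. We apply such a test to an SDE and measure for how long it succeeds. After a visit to a set of codimension two, an Euler step shows that the process spends an expected time of order at least $\epsilon^2\log(1/\epsilon)$ within the margin. By hypoellipticity, the total expected time there is $O(\epsilon^2)$. So the visit has probability zero. This leaves only hypersurfaces and initial states to be examined, and we show that both can be examined in real arithmetic.

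Our contributions are the following.
\begin{itemize}
\item We give a sound and complete rule for almost-sure invariance of arbitrary semialgebraic sets under polynomial SDEs with open domains (Theorem~\ref{thm:main}). Invariance is therefore decidable, and all invariant instances of a template can be computed (Corollary~\ref{cor:dec}).
\item We characterize almost-sure safety from a given state by deterministic reachability of a computable semialgebraic set (Theorem~\ref{thm:elim}).
\item We prove that invariance is undecidable for closed domains, in contrast to the case of ODEs (Theorem~\ref{thm:undec}).
\end{itemize}

\subsection{Related Work}

For ODEs, the criterion of~\cite{LZZ} was axiomatized by Platzer and Tan~\cite{PT}, and recast through exit sets in~\cite{GS,PP}. For SDEs, the rules of stochastic differential dynamic logic~\cite{P11} and stochastic Hybrid CSP~\cite{WZZ}, like stochastic barrier certificates~\cite{PJP}, give sufficient conditions. So, Clark and Fan~\cite{SCF} showed that a widely used condition for almost-sure safety is unsound. Kordabad \emph{et al.}~\cite{KMMS} recently gave complete certificates for almost-sure temporal properties. Their conditions involve transition kernels of the process, and do not give a decision procedure.

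Invariance of closed sets was characterized by normal cones by Da Prato and Frankowska~\cite{DF} and, for less regular coefficients, by Abi Jaber, Bouchard and Illand~\cite{ABI}. These conditions are first order for semialgebraic data, so the case of a closed set without an evolution domain is essentially known. For sets that are not closed, the closest work is by Friedman~\cite{Fr}, who gave conditions for nonattainability of smooth submanifolds, and by Cannarsa, Da Prato and Frankowska~\cite{CDF}, who treated bounded open domains with piecewise smooth boundary. Ramil and Rousset~\cite{RR} study regular points and polar parts of a smooth boundary for a particular hypoelliptic process. Our criterion assumes nothing about the singularities of the set or the rank of the noise.

Several of our tools are borrowed. The relation between an SDE and its integral manifolds is studied in~\cite{CCDO}, and we claim no novelty for Lemma~\ref{lem:leaf}. Stratifying a set relative to a foliation comes from Pfaffian geometry~\cite{MR}. Bounding a hitting probability by a ratio of occupation times is classical in potential theory. The rank argument in Lemma~\ref{lem:probe} is Krener's~\cite{Kr}. Sect.~\ref{sec:undec} recognizes integers by rotations, as in~\cite{P08}, and rounds approximate zeros, as in~\cite{Ri}.

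Sect.~\ref{sec:sde} defines stochastic evolutions and Sect.~\ref{sec:rule} presents the rule. Sect.~\ref{sec:paths} studies sample paths, and Sect.~\ref{sec:complete} proves soundness and completeness. Sect.~\ref{sec:elim} treats safety from a given state, and Sect.~\ref{sec:undec} treats closed domains. Sect.~\ref{sec:cases} gives two case studies and Sect.~\ref{sec:concl} concludes.

\section{Stochastic Evolutions}\label{sec:sde}

\subsection{Syntax and Semantics}

A \emph{stochastic evolution} $\sevo$ consists of polynomial vector fields $V_0,\dots,V_k$ on $\RR^n$ and a semialgebraic \emph{domain} $B$. All coefficients are rational, and we identify a formula of real arithmetic with the set it defines. The state follows the Stratonovich equation
\begin{equation}\label{eq:sde}
dX_t=V_0(X_t)\,dt+\sum_{i=1}^k V_i(X_t)\circ dW^i_t,
\end{equation}
where $W$ is a standard Brownian motion in $\RR^k$. Every It\^o equation with polynomial coefficients can be rewritten in this form. We write $Vf$ for the Lie derivative of $f$ along $V$, and $e^{tV}$ for the local flow of $V$. The generator of \eqref{eq:sde} is $\gen=V_0+\frac12\sum_{i\ge1}V_i^2$. From each state $x$ there is a unique solution up to an explosion time $\zeta\le\infty$, and it is a strong Markov process. We denote probability and expectation by $\PP_x$ and $\EE_x$, with completed $\sigma$-fields.

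As in Hybrid CSP, the evolution ends when the domain is violated. Let
\[
\tau=\inf\{t\in[0,\zeta)\mid X_t\notin B\},\qquad \inf\emptyset=\infty .
\]
The \emph{run} is the restriction of $X$ to the times $t$ with $t\le\tau$ and $t<\zeta$. The symbol $X$ always denotes the solution that is not stopped at $\tau$.

\begin{definition}[Almost-sure invariant]
A state $x$ is \emph{safe} for a set $S$ if the run from $x$ stays in $S$ almost surely. The triple $\spec{P}{\sevo}{\Box S}$ is \emph{valid} if every state of $P$ is safe for $S$. If it is valid with $P=S$, then $S$ is an \emph{almost-sure invariant}.
\end{definition}

For open $B$, a run that starts in $B$ satisfies $\mathit{Inv}$ before termination and $\mathit{Post}$ at termination exactly when it stays in $S=(B\wedge\mathit{Inv})\vee(\neg B\wedge\mathit{Post})$. So postconditions are covered as well.

\subsection{Basic Notions}

We use the following known results. Submanifolds are smooth and embedded unless stated otherwise.

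\paragraph{(F1) Real arithmetic~\cite{BPR}.} Real arithmetic has effective quantifier elimination. Every semialgebraic set can be effectively partitioned into finitely many semialgebraic submanifolds. A semialgebraic subset of such a manifold $M$ with empty interior in $M$ has smaller dimension than $M$.

\paragraph{(F2) Local progress~\cite{LZZ}.} For a polynomial field $V$ and a polynomial $p$, one can compute $\kappa=\kappa(V,p)$ such that every $V^jp$ lies in the ideal generated by $p,Vp,\dots,V^\kappa p$. For semialgebraic $A$, the set
\[
\In_V(A)=\{x\mid \exists\epsilon>0.\ \forall t\in(0,\epsilon).\ e^{tV}x\in A\}
\]
is semialgebraic and computable, and $\In_V(\neg A)=\neg\In_V(A)$.

\paragraph{(F3) Leaves~\cite{Na}.} Let $D(x)$ be the span at $x$ of $V_0,\dots,V_k$ and all their iterated Lie brackets. Then $\RR^n$ is partitioned into connected immersed analytic submanifolds $L$, called \emph{leaves}, with $T_xL=D(x)$ for all $x\in L$. The flow of any smooth field with values in $D$ preserves the leaves.

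A leaf always carries its own manifold topology. A subset of a leaf is \emph{null} if it has Lebesgue measure zero in the charts of the leaf.

\paragraph{(F4) Hypoellipticity~\cite[Theorem 1.1]{Ho}.} Let $Z_0,\dots,Z_k$ be smooth fields which, with their iterated brackets, span the tangent space at every point, and let $c$ be a smooth function. If a distribution is annihilated by $\sum_{i\ge1}Z_i^2+Z_0+c$ on an open set, then it is a smooth function there.

\paragraph{(F5) Support theorem~\cite{SV}.} A \emph{skeleton} is a finite concatenation of forward integral curves of fields $V_0+\sum_{i\ge1}u_iV_i$ with $u\in\RR^k$. Consider \eqref{eq:sde} with smooth fields on a manifold $L$, and let $\mathcal O$ be open in $C([0,T];L)$. The solution from $x$ is defined on $[0,T]$ and belongs to $\mathcal O$ with positive probability if and only if some skeleton from $x$ belongs to $\mathcal O$.

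The statement in~\cite{SV} covers smooth compactly supported fields on Euclidean space. The form above follows by embedding $L$ as a closed submanifold, cutting the fields off outside each member of a compact exhaustion, and extending them.

\paragraph{Steering.} Put $\VV=\{V_0,\pm V_1,\dots,\pm V_k\}$. Following $V_0\pm\lambda V_i$ for time $t/\lambda$ traces the same curve as following $V_0/\lambda\pm V_i$ for time $t$. Letting $\lambda\to\infty$ gives the following fact, which we call \emph{steering}. If a concatenation of forward integral curves of fields in $\VV$ leads from $x$ to $y$ inside an open subset of a leaf, then skeletons inside that subset lead from $x$ into every neighborhood of $y$ in the leaf.

\section{Differential Invariant Rule}\label{sec:rule}

Fix an evolution $\sevo$ and a semialgebraic set $S$. Let $\mathcal P$ be the finite set of polynomials in quantifier-free definitions of $S$ and $B$.

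\subsection{Chambers, Walls and Corners}

We first compute $D$. Consider the $\mathbb Q[x]$-module generated by the brackets $[V_{i_1},[\dots,[V_{i_{r-1}},V_{i_r}]]]$ of length $r\le j$. These modules increase with $j$ inside the Noetherian module $\mathbb Q[x]^n$. Gr\"obner bases find a $j$ at which two consecutive modules agree. That module is closed under each $[V_i,\cdot]$, so it contains all brackets. We thus obtain a polynomial matrix $Y$, whose columns $Y_1,\dots,Y_l$ are brackets, such that
\begin{equation}\label{eq:module}
D(x)=\mathrm{span}\{Y_1(x),\dots,Y_l(x)\},\qquad [V_i,Y_j]\in\textstyle\sum_r\mathbb Q[x]\,Y_r .
\end{equation}

\begin{lemma}\label{lem:cells}
One can compute a partition of $\RR^n$ into finitely many semialgebraic submanifolds, called \emph{cells}, such that on each cell $M$:
\begin{enumerate}
\item[(C1)] $V_i^jp$ has constant sign, for all $p\in\mathcal P$, $0\le i\le k$ and $0\le j\le\kappa(V_i,p)$;
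\item[(C2)] $\dim D(x)$ and $\dim(D(x)\cap T_xM)$ are constant;
\item[(C3)] each $V_i$ is everywhere tangent to $M$ or nowhere tangent to $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition $\RR^n$ by the signs in (C1) and by $\dim D$. Split each part into submanifolds by (F1). The tangent bundle of such a submanifold $M$ is first-order definable. So we can split $M$ further by the value of $\dim(D\cap TM)$ and by the set of tangent $V_i$. The interiors in $M$ of the resulting parts have the same tangent spaces as $M$, and we output them as cells. The rest of $M$ has smaller dimension, and we treat it recursively.
\end{proof}

\begin{definition}
Let $c(M)=\dim D-\dim(D\cap TM)$. A cell is a \emph{chamber} if $c(M)=0$, a \emph{wall} if $c(M)=1$, and a \emph{corner} if $c(M)\ge2$. The union of all corners is denoted by $\Cor$.
\end{definition}

If all $V_i$ are tangent to $M$, so are their brackets, and $M$ is a chamber. Hence every wall has a transversal $V_i$. We call a wall \emph{two-way} if some $V_i$ with $i\ge1$ is transversal, and \emph{one-way} otherwise.

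\subsection{The Rule}

Define the following operator on semialgebraic sets, where the exponent denotes $n$-fold composition:
\[
\Phi=(\In_{V_0}\circ\In_{V_1}\circ\dots\circ\In_{V_k})^n .
\]
The premises of the rule are
\begin{gather}
S\wedge B\rightarrow\Phi(S),\tag{Init}\\
\bigwedge_{V\in\VV}\Big(\neg\Cor\wedge\In_{-V}(S\wedge B)\ \rightarrow\ S\wedge\big(B\wedge\In_V(B)\rightarrow\In_V(S)\big)\Big).\tag{Step}
\end{gather}
Premise (Step) imposes the deterministic invariance condition on the drift and on both directions of each noise field, but waives it at corners. Premise (Init) controls the first instant of the run, when the state may still be at a corner. The rule is
\[
\frac{(\mathrm{Init})\qquad(\mathrm{Step})}{\spec{S}{\sevo}{\Box S}}\ \ \text{SDI}\qquad(B\text{ open}).
\]

\begin{theorem}[Soundness and Completeness]\label{thm:main}
Let $L$ be a leaf.
\begin{enumerate}
\item[i)] For any semialgebraic $B$, (Step) holds throughout $L$ if and only if the states of $S\cap L$ that are not safe for $S$ form a null subset of $L$.
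\item[ii)] For open $B$, (Init) and (Step) hold throughout $L$ if and only if every state of $S\cap L$ is safe for $S$.
\end{enumerate}
In particular, the conclusion of rule SDI is valid if and only if its premises are valid.
\end{theorem}

\begin{corollary}[Decidability]\label{cor:dec}
Almost-sure invariance of a semialgebraic set under a polynomial SDE with an open semialgebraic domain is decidable. If $V_0,\dots,V_k,S,B$ also depend on real parameters $a$, with $B$ open in $(a,x)$, then the values of $a$ for which $S$ is invariant form a computable semialgebraic set.
\end{corollary}

\begin{proof}
The premises are computable formulas by (F2) and Lemma~\ref{lem:cells}, so (F1) decides them. For the second claim, treat $a$ as part of the state, with $da=0$. Each set $\{a=\text{const}\}$ is a union of leaves. By part ii), the required set is $\forall x.\,(\mathrm{Init})\wedge(\mathrm{Step})$.
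\end{proof}

We prove Theorem~\ref{thm:main} in Sect.~\ref{sec:complete}. We first describe how cells meet leaves, and then how sample paths meet cells.

\subsection{Cells inside a Leaf}

Let $\dim D(z)=d$. Choose columns $Y_{j_1},\dots,Y_{j_d}$ forming a basis of $D(z)$, and let $w$ range over a linear complement of $D(z)$. The map
\begin{equation}\label{eq:box}
(s,w)\mapsto e^{s_1Y_{j_1}}\cdots e^{s_dY_{j_d}}(z+w),\qquad |s|,|w|<\delta,
\end{equation}
gives coordinates on a neighborhood of $z$ in $\RR^n$ when $\delta$ is small. Each \emph{slice} $\{w=\text{const}\}$ lies in one leaf. If that leaf has dimension $d$, the slice is open in it.

\begin{lemma}\label{lem:local}
Let $M$ be a cell and $L$ a leaf meeting it.
\begin{enumerate}
\item[i)] $M\cap L$ is a submanifold of $L$ of codimension $c(M)$, with tangent spaces $TM\cap D$.
\item[ii)] Let $M$ be a wall and $z\in M\cap L$. Choose a transversal $V_i$, with $i\ge1$ if $M$ is two-way. There are $\delta>0$ and a neighborhood $N^0$ of $z$ in $M\cap L$ such that $(h,y)\mapsto e^{hV_i}y$ maps $(-\delta,\delta)\times N^0$ diffeomorphically onto an open set $N\subseteq L$, and the truth values of $S$ and $B$ are constant on each of
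\[
N^-=\{h<0\},\qquad N^0=\{h=0\},\qquad N^+=\{h>0\}.
\]
If $M$ is one-way, we can also arrange that $\gen h>0$ and $V_jh=g_jh$ on $N$, with smooth $g_j$, for all $j\ge1$.
\end{enumerate}
\end{lemma}

We call $(N,h)$ a \emph{wall chart} and $N^\pm$ its \emph{sides}. By i), chambers meet $L$ in open sets, and all other cells meet $L$ in null sets.

\begin{proof}
i) Use the coordinates \eqref{eq:box} at $z\in M\cap L$. Since $\dim D$ is constant on $M$, the slice through each point of $M$ has tangent space $D$. So the differential of $w|_M$ has kernel $TM\cap D$, of constant dimension. By the constant rank theorem, $M\cap\{w=0\}$ is a submanifold with these tangent spaces. The slice $\{w=0\}$ is a neighborhood of $z$ in $L$.

ii) By i), $V_i$ is transversal to the hypersurface $M\cap L$, which gives the coordinates $(h,y)$. Let $p\in\mathcal P$. If $V_i^jp$ vanishes on $M$ for all $j\le\kappa(V_i,p)$, it does so for all $j$. Then $p=0$ on $N$, because $p(e^{hV_i}y)$ is analytic in $h$. Otherwise, let $j$ be least such that $V_i^jp$ is nonzero on $M$. By (C1) and Taylor's formula, $p=h^jg$ with $g$ continuous and $g(z)\ne0$. After shrinking the chart, each $p\in\mathcal P$ has constant sign on each of the three sets.

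For a one-way wall, $V_0h=1$, and $V_jh$ vanishes on $N^0$ for $j\ge1$. Hence $V_jh=g_jh$ and $\gen h=1+\frac12h\sum_j(V_jg_j+g_j^2)$, which is positive near $z$.
\end{proof}

\section{Behaviour of Sample Paths}\label{sec:paths}

In this section, $L$ is the leaf through the initial state $x$, and $d=\dim L$. If $d=0$, then $X$ is constant and $x$ lies in a chamber, so all statements below are trivial. We assume $d\ge1$.

\subsection{Confinement to a Leaf}

\begin{lemma}\label{lem:leaf}
Almost surely, $X$ coincides on $[0,\zeta)$ with the maximal solution of \eqref{eq:sde} on the manifold $L$. In particular, it is continuous as a path in $L$.
\end{lemma}

\begin{proof}
Let $\zeta_L$ be the lifetime of the solution on $L$. By uniqueness, this solution equals $X$ before $\zeta_L$, and $\zeta_L\le\zeta$. If $\zeta_L<\infty$, its path lies in no compact subset of $L$~\cite[Chapter 1]{Hsu}. We show that $\zeta_L<\zeta$ has probability zero.

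Let $\mu$ be the vector of all $d\times d$ minors of $Y$, so $\mu\ne0$ on $L$. By \eqref{eq:module}, the entrywise derivative of $Y$ along $V_i$ is $(\partial V_i/\partial x)Y+YC_i$ for a polynomial matrix $C_i$. Determinants are multilinear in rows and in columns, so $V_i\mu=G_i\mu$ for a polynomial matrix $G_i$. Put $\psi=\log|\mu|$ and $\omega=\mu/|\mu|$. Then
\[
V_i\psi=\langle\omega,G_i\omega\rangle,\qquad V_i\omega=G_i\omega-\langle\omega,G_i\omega\rangle\omega .
\]
So $V_i\psi$ and $\gen\psi$ are polynomials in the state and the unit vector $\omega$. On the event $\zeta_L<\zeta$ they are bounded along the path before $\zeta_L$. By It\^o's formula, $\psi(X_t)$ then has a finite limit as $t\uparrow\zeta_L$, almost surely. Hence $\mu\neq0$ at $z=X_{\zeta_L}$. Larger minors vanish at $z$ by continuity, so $\dim D(z)=d$.

Take the coordinates \eqref{eq:box} at $z$. For $t$ close to $\zeta_L$, the state $X_t$ lies in this neighborhood and has $|s|\le\delta/2$. The slices that meet $L$ are disjoint open subsets of $L$, so the path stays in one of them. The part $|s|\le\delta/2$ of that slice is compact in $L$, a contradiction.
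\end{proof}

From now on we apply (F5) on the leaf $L$.

\subsection{Detecting Visits by Discretization}

\begin{lemma}\label{lem:polar}
Let $Z\subseteq L$ be a Borel set.
\begin{enumerate}
\item[i)] If $Z$ is null, then almost surely $\{t<\zeta\mid X_t\in Z\}$ has Lebesgue measure zero.
\item[ii)] If $Z$ is a submanifold of $L$ of codimension at least two, then almost surely $X_t\notin Z$ for all $t\in(0,\zeta)$.
\end{enumerate}
In particular, $X$ lies in a chamber at almost all times, and lies in $\Cor$ at no positive time.
\end{lemma}

\begin{proof}
We first prove both claims for $Z\setminus\{x\}$, and deal with the point $x$ at the end.

\emph{Upper bound on occupation.} Let $\nu_x(A)=\EE_x\int_0^\zeta e^{-t}\mathbf 1_A(X_t)\,dt$, a finite measure on $L$. For smooth $\varphi$ with compact support in $L$, apply It\^o's formula to $e^{-t}\varphi(X_t)$ along a compact exhaustion of $L$. This gives $\int(\varphi-\gen\varphi)\,d\nu_x=\varphi(x)$. So $(\gen^*-1)\nu_x=0$ in each chart of $L\setminus\{x\}$, where
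\[
\gen^*=\tfrac12\sum_{i\ge1}V_i^2+Z_0+c,\qquad Z_0=-V_0+\sum_{i\ge1}(\mathrm{div}\,V_i)V_i,
\]
and $c$ is smooth. The field $V_0$ is a combination of $Z_0,V_1,\dots,V_k$ with smooth coefficients. Hence these fields and their brackets span $D=TL$. By (F4), $\nu_x$ has a smooth density on $L\setminus\{x\}$. This proves i) for $Z\setminus\{x\}$.

For ii), cover $Z\setminus\{x\}$ by countably many compact sets $K$ of the following kind. The set $K$ has a compact neighborhood $K'\not\ni x$ inside a chart of $L$, and the first two coordinates $\eta=(\eta_1,\eta_2)$ vanish on $K$. It suffices to show that one such $K$ is not visited. Let
\[
\mathcal U_\epsilon=\{y\in K'\mid|\eta(y)|\le2\epsilon\}.
\]
Below, $C$ denotes constants independent of $\epsilon$, $t$ and $z$. The density of $\nu_x$ is bounded on $K'$, so
\begin{equation}\label{eq:upper}
\nu_x(\mathcal U_\epsilon)\le C\epsilon^2 .
\end{equation}

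\emph{The Euler step.} Start the process at $z\in K$, and let $\rho$ be its exit time from the interior of $K'$. Let $\Gamma(y)$ be the $2\times k$ matrix with columns $V_i\eta(y)$, $i\ge1$. We approximate $\eta(X_t)$ by $\Gamma(z)W_t$, the noise term of one Euler step of length $t$. The error is
\[
\Delta_t=\eta(X_{t\wedge\rho})-\Gamma(z)W_{t\wedge\rho}
=\int_0^{t\wedge\rho}\gen\eta(X_s)\,ds+\int_0^{t\wedge\rho}\big(\Gamma(X_s)-\Gamma(z)\big)\,dW_s .
\]
The coefficients are bounded and Lipschitz on $K'$. For $t\le1$ we therefore have $\EE_z|X_{t\wedge\rho}-z|^2\le Ct$ in the chart. It follows that $\PP_z(\rho\le t)\le Ct$ and, by the It\^o isometry, that $\EE_z|\Delta_t|^2\le Ct^2$.

Choose $\Lambda\ge1$ with $\Gamma\Gamma^{\top}\le\Lambda I$ on $K$. Then $\Gamma(z)W_t$ is a centered, possibly degenerate, planar Gaussian vector with covariance at most $\Lambda tI$. Passing to principal axes gives, for $t\ge\epsilon^2$,
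\[
\PP_z(|\Gamma(z)W_t|\le\epsilon)\ \ge\ 1-e^{-\epsilon^2/(2\Lambda t)}\ \ge\ \frac{\epsilon^2}{4\Lambda t}.
\]
If $\rho>t$ and both the approximation and the error have norm at most $\epsilon$, then $X_t\in\mathcal U_\epsilon$. By Chebyshev's inequality, for $\epsilon^2\le t\le1$,
\[
\PP_z(t<\zeta,\ X_t\in\mathcal U_\epsilon)\ \ge\ \frac{\epsilon^2}{4\Lambda t}-\frac{Ct^2}{\epsilon^2}-Ct .
\]
Integrating over $\epsilon^2\le t\le\epsilon^{3/2}$ yields, uniformly in $z\in K$,
\begin{equation}\label{eq:lower}
\nu_z(\mathcal U_\epsilon)\ \ge\ \frac{\epsilon^2\log(1/\epsilon)}{8e\Lambda}-C\epsilon^{5/2}.
\end{equation}

\emph{Comparison.} Let $\sigma$ be the first time at which $X$ is in $K$, or $\infty$ if there is none. The strong Markov property gives $\nu_x(\mathcal U_\epsilon)\ge\EE_x[e^{-\sigma}]\inf_{z\in K}\nu_z(\mathcal U_\epsilon)$. By \eqref{eq:upper} and \eqref{eq:lower}, $\EE_x[e^{-\sigma}]\le C/\log(1/\epsilon)$ for all small $\epsilon$. So $\sigma=\infty$ almost surely.

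\emph{The point $x$.} Suppose $X$ were constant on an initial interval with positive probability. Its quadratic variation would give $V_i(x)=0$ for $i\ge1$, and its drift would then give $V_0(x)=0$. All brackets would vanish at $x$, contrary to $d\ge1$. So almost surely $X_q\ne x$ for arbitrarily small rational $q>0$. Apply the Markov property at $q$, and use the claims already proved with initial state $X_q$ and the set $\{x\}$. This set is null, and in case ii) it has codimension $d\ge2$.
\end{proof}

\subsection{Crossing a Wall}

Fix a countable family of wall charts whose sets $N^0$ cover all wall points of $L$.

\begin{lemma}\label{lem:cross}
Almost surely, the following holds for every chart $(N,h)$ of the family and every $t\in(0,\zeta)$ with $X_t\in N^0$. The function $s\mapsto h(X_s)$ takes both signs in every neighborhood of $t$. If the wall is one-way, it is negative just before $t$.
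\end{lemma}

\begin{proof}
Suppose the wall is one-way. Fix a rational $q$, and work on the event $X_q\in N$ until $X$ leaves $N$. There $dh(X)=\gen h(X)\,ds+h(X)\sum_jg_j(X)\,dW^j$. Let $\mathcal E>0$ be the stochastic exponential of $\sum_j\int_q^{\,\cdot}g_j(X)\,dW^j$. It\^o's formula gives
\[
d\big(h(X)/\mathcal E\big)=\big(\gen h(X)/\mathcal E\big)\,ds .
\]
So $h(X)/\mathcal E$ is strictly increasing. Every $t$ in the statement is interior to one of these countably many time intervals, and both claims follow.

Suppose the wall is two-way, so $V_ih=1$ for some $i\ge1$. From a point of $N^0$, the process $h(X_s)$ is, for small $s$, the sum of a term $O(s)$ and a continuous local martingale with quadratic variation at least $s$. By time change and the law of the iterated logarithm, it takes both signs at arbitrarily small times. Now apply the strong Markov property, for each rational $q$ with $X_q\in N$, at the first visit to $N^0$ from time $q$ on that occurs before $X$ leaves $N$. For $q<t$ close to $t$, this visit lies in $[q,t]$, and the claim follows.
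\end{proof}

\section{Soundness and Completeness}\label{sec:complete}

The next lemma shows what (Step) guarantees.

\begin{lemma}\label{lem:step}
Let $B$ be any semialgebraic set, and assume that (Step) holds on a leaf $L$. From any state of $L$, the following holds almost surely. If at some time $s$ of the run $X_s$ lies in a chamber contained in $S$, then the run stays in $S$ from time $s$ on.
\end{lemma}

\begin{proof}
Take a path with the properties in Lemmas~\ref{lem:leaf}--\ref{lem:cross}. Suppose the claim fails, and let $T$ be the infimum of the times $t\ge s$ of the run with $X_t\notin S$. Chambers are open in $L$, so $T>s$. We have $X_t\in S\cap B$ for $s\le t<T$.

The point $z=X_T$ is not in $\Cor$, by Lemma~\ref{lem:polar}. It is not in a chamber either, since $X$ would then stay in that chamber, and hence in $S$, at all times near $T$. So $z\in N^0$ for a chart $(N,h)$ of the fixed family.

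By Lemma~\ref{lem:polar} i), $X$ visits a side of $N$ at times arbitrarily close to $T$ from the left. Call it the \emph{near} side, and the other one the \emph{far} side. The near side lies in $S\cap B$. Some $V\in\VV$ points at $z$ from the near side to the far side. For a two-way wall it is one of $\pm V_i$, and for a one-way wall it is $V_0$, by Lemma~\ref{lem:cross}. Thus $z\in\In_{-V}(S\wedge B)$, and (Step) gives $z\in S$. There are two cases.
\begin{itemize}
\item $N\subseteq B$. Then (Step) also gives $z\in\In_V(S)$. So the far side lies in $S$, and $N\subseteq S$.
\item $N^0$ or the far side is disjoint from $B$. By Lemma~\ref{lem:cross}, $X$ visits both of these sets in every neighborhood of $T$. So $\tau\le T$, and the run ends at time $T$ in $S$.
\end{itemize}
Both cases contradict the definition of $T$.
\end{proof}

The role of $\Phi$ is to inspect a chamber next to a given state.

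\begin{lemma}\label{lem:probe}
Let $A$ be $S$ or $\neg S$, let $x\in\Phi(A)$, and let $\Omega$ be a neighborhood of $x$ in its leaf $L$. Then some concatenation of forward integral curves of $V_0,\dots,V_k$ leads inside $\Omega$ from $x$ to a chamber contained in $A$.
\end{lemma}

\begin{proof}
Let $Z_1,\dots,Z_r$ be the list $V_0,\dots,V_k$ repeated $n$ times, and put
\[
F_j(t_1,\dots,t_j)=e^{t_jZ_j}\cdots e^{t_1Z_1}x .
\]
For small $\delta$, each $F_j$ is an analytic map from $(-\delta,\delta)^j$ into $\Omega$. The assumption $x\in\Phi(A)$ says that $F_r(t)\in A$ for all small $t_1>0$, all $t_2>0$ that are small depending on $t_1$, and so on. By Fubini's theorem, $F_r^{-1}(A)\cap(0,\delta)^r$ has positive measure.

Let $e_b$ be the maximal rank of $F_{b(k+1)}$, so that $0=e_0\le e_1\le\dots\le e_n\le\dim L$. Suppose $e_{b+1}=e_b$. Near a point of maximal rank, $F_{b(k+1)}$ is a submersion onto a submanifold $H$ of dimension $e_b$. For $t$ near that point, the differential of $F_{(b+1)(k+1)}$ at $(t,0,\dots,0)$ has image $TH+\mathrm{span}\{V_0,\dots,V_k\}$. So all $V_i$ are tangent to $H$. Their brackets are tangent too, and $e_b=\dim L$. The ranks therefore increase strictly until they reach $\dim L\le n$, and $e_n=\dim L$.

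By analyticity, $F_r$ is a submersion outside a set of measure zero. So preimages of null sets have measure zero, and $F_r(t)$ lies in a chamber for almost all $t$. Some $t\in(0,\delta)^r$ thus gives a chamber point in $A$. By (C1), that whole chamber lies in $A$.
\end{proof}

\begin{proof}[Proof for Theorem~\ref{thm:main}]
\emph{Part i), soundness.} If (Step) holds on $L$, every chamber point of $S\cap L$ is safe, by Lemma~\ref{lem:step} with $s=0$. The other points form a null set.

\emph{Part i), completeness.} Assume that almost every state of $S\cap L$ is safe. Let $V\in\VV$ and $z\in L\setminus\Cor$ with $z\in\In_{-V}(S\wedge B)$. If $V$ is tangent to the cell of $z$, then $e^{tV}z$ stays in that cell for small $|t|$. So $z\in S\cap\In_V(S)$, as required.

Otherwise the cell is a wall. Take a wall chart $(N,h)$ at $z$, and name its sides so that $V$ points at $z$ from $N^-$ to $N^+$. Then $N^-\subseteq S\cap B$. By steering, some skeleton inside $N$ leads from $N^-$ to $N^+$. The same inputs work from all nearby initial states, so we may assume that the initial state is safe. By (F5), with positive probability $X$ moves from this state to $N^+$ inside $N$. Until its first visit to $N^0$ it stays in $N^-\subseteq B$, so this visit is part of the run. Hence $N^0\subseteq S$ and $z\in S$. If moreover $z\in B\cap\In_V(B)$, then $N\subseteq B$. The visit to $N^+$ is then also part of the run, so $N^+\subseteq S$ and $z\in\In_V(S)$. This proves (Step).

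\emph{Part ii), completeness.} Assume that $B$ is open and every state of $S\cap L$ is safe. Then (Step) holds by i). Suppose $x\in S\cap B\cap L$ and $x\notin\Phi(S)$. By (F2), $x\in\Phi(\neg S)$. Lemma~\ref{lem:probe} and steering give a skeleton inside $B$ from $x$ to a chamber disjoint from $S$. By (F5), $x$ is not safe, a contradiction. So (Init) holds.

\emph{Part ii), soundness.} Assume that $B$ is open and both premises hold on $L$. Let $x\in S\cap L$. If $x\notin B$, the run consists of $x$ alone, so assume $x\in B$. Then $\tau>0$.

Let $O$ be the set of chamber points of $L$ outside $S$. Let $R$ be the set of states of $L\cap B$ from which some skeleton inside $B$ reaches $O$. The set $O$ is open in $L$. So is $R$, because skeletons depend continuously on their initial state. By (F5), no state of $R$ is safe. Hence, by Lemma~\ref{lem:step}, $R$ contains no chamber point of $S$. On the other hand, by (Init) and Lemma~\ref{lem:probe}, every neighborhood of $x$ in $L$ contains a chamber point of $S$. Since $R$ is open, $x\notin R$.

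It follows that, almost surely, $X$ does not visit $O$ during $(0,\tau\wedge\zeta)$. Otherwise, for some rational $q>0$, the open condition ``$X_{[0,q]}\subseteq B$ and $X_q\in O$'' would have positive probability, and (F5) would give $x\in R$. By Lemma~\ref{lem:polar}, $X_s$ lies in a chamber for arbitrarily small $s>0$. These chambers must be contained in $S$. By Lemma~\ref{lem:step}, the run stays in $S$ at all positive times. So $x$ is safe.
\end{proof}

\section{Elimination of Noise}\label{sec:elim}

A state can be safe for $S$ although $S$ is not invariant. For closed $S$ and $B=\RR^n$, such states are characterized by (F5). The next theorem extends this characterization to every semialgebraic $S$.

\begin{theorem}[Elimination of Noise]\label{thm:elim}
Let $B$ be open and $x\in S\cap B$. Then $x$ is not safe for $S$ if and only if there is a skeleton $\gamma:[0,T]\to\RR^n$ from $x$ with $\gamma([0,T))\subseteq B$ and $\gamma(T)\notin S\cup\Cor$.
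\end{theorem}

\begin{proof}[Proof for Theorem~\ref{thm:elim}]
Let $L$ be the leaf of $x$. Say that a path $\gamma$ in $L$ \emph{crosses} a wall chart $(N,h)$ at times $T_1<T_2$ if
\[
\gamma([0,T_1])\subseteq B,\qquad\gamma([T_1,T_2])\subseteq N,\qquad h(\gamma(T_1))\,h(\gamma(T_2))<0 .
\]
This is an open condition on paths. The side containing $\gamma(T_1)$ lies in $B$. So a crossing path stays in $B$ strictly before its first visit to $N^0$ after $T_1$.

Suppose $x$ is not safe. With positive probability there is $t>0$ with $X_{[0,t)}\subseteq B$ and $X_t\notin S$. By Lemma~\ref{lem:polar}, we may assume $X_t\notin\Cor$. If $X_t$ is in a chamber, then $X$ is in the same chamber at a slightly earlier rational time. If $X_t$ is on a wall, take a chart of the fixed family with $X_t\in N^0$. We claim that $X$ crosses it at rational times.
\begin{itemize}
\item If $X_t\in B$, then $X$ stays in $B\cap N$ near time $t$, and Lemma~\ref{lem:cross} applies directly.
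\item If $X_t\notin B$, then $N^0\cap B=\emptyset$. So $h(X)$ has a constant nonzero sign just before $t$. By Lemma~\ref{lem:cross}, it takes the opposite sign at times arbitrarily soon after $t$.
\end{itemize}
We have obtained countably many open conditions, and one of them has positive probability. By (F5), a skeleton satisfies it. Stopping this skeleton in the chamber, or at its first visit to $N^0$ after $T_1$, gives $\gamma$.

Conversely, let $\gamma$ be given and put $z=\gamma(T)$. If $z$ is in a chamber, $\gamma$ enters that chamber while still in $B$, and (F5) shows that $x$ is not safe. Otherwise take a wall chart at $z$, so that $N^0\cap S=\emptyset$. By (F5), it suffices to find a skeleton from $x$ that crosses this chart.

If the wall is one-way, $h\circ\gamma$ has left derivative $1$ at $T$, and we prolong the last piece of $\gamma$ slightly. If the wall is two-way, stop $\gamma$ at a time $T_1<T$ with $\gamma(T_1)\in N$. If this point lies on $N^0$, first steer a little along $V_i$ into $N^+$, staying in the open set $B\cap N$. Then steer along $V_i$ or $-V_i$ to the opposite side of $N$.
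\end{proof}

The condition in Theorem~\ref{thm:elim} describes a finite repetition of polynomial ODEs with freely chosen constants $u$. It is therefore expressible in differential dynamic logic, and hence in the first-order theory of differential equations~\cite{P08}. For open $B$, every triple $\spec{P}{\sevo}{\Box S}$ with semialgebraic $P$ and $S$ thus reduces effectively to the theory that serves as the oracle for continuous completeness in~\cite{P08,HHL}.

\section{Undecidability for Closed Domains}\label{sec:undec}

By Theorem~\ref{thm:main} i), invariance from almost all states of each leaf is decidable for every semialgebraic domain. When $B$ is not open, however, a single initial state can make the problem undecidable.

\begin{theorem}[Undecidability]\label{thm:undec}
There is a fixed polynomial SDE for which it is undecidable, given a closed semialgebraic domain $B$, whether $\{0\}$ is an almost-sure invariant.
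\end{theorem}

\begin{proof}[Proof for Theorem~\ref{thm:undec}]
There is a number $m$ such that it is undecidable whether a given $Q\in\ZZ[a_1,\dots,a_m]$ has a zero in $\ZZ^m$~\cite{Ma}. The SDE has a clock $r$ and, for $j=0,\dots,m$, variables $v_j,y_j\in\mathbb C=\RR^2$ and $I_{j,f}\in\RR$:
\[
dr=dt,\qquad dv_j=dW^{2j+1}+\ii\,dW^{2j+2},\qquad dy_j=v_j\,dt,\qquad dI_{j,f}=f(v_j,y_j)\,dt .
\]
Here $f$ ranges over the monomials of degree at most two in the real and imaginary parts of $v_j$ and $y_j$. Along the solution from $0$, for real $\lambda$ and $\alpha$, the quantity
\[
J_j(\lambda,\alpha)=\int_0^t|v_j-\ii\lambda(\alpha+y_j)|^2\,ds
\]
is a fixed polynomial in $\lambda$, $\alpha$ and the $I_{j,f}$. We use $J_j$ to denote this polynomial.

Given $Q$ of degree $g\ge1$, compute an integer $C\ge100$ such that, for $a,b\in\RR^m$ with $|a-b|_\infty\le1$,
\begin{equation}\label{eq:lip}
|Q(a)-Q(b)|\le\tfrac C2(1+|a|^2)^{g-1}|a-b|_\infty .
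\end{equation}
Put $a_0=1$. Let $U$ be the set of states with $r>0$ for which there exist $\theta\in(6,7)$, $a\in\RR^m$ and $\alpha,\delta>0$ such that
\begin{gather}
|Q(a)|<\tfrac12,\qquad C\delta(1+|a|^2)^g<1,\label{eq:u1}\\
|y_j|^2+r\,J_j(\theta a_j/r,\alpha)<\delta^2\alpha^2\qquad(0\le j\le m).\label{eq:u2}
\end{gather}
The set $U$ is semialgebraic and is a union of open sets. Let $B=\neg U$.

\emph{If $X_t\in U$ for some $t$, then $Q$ has an integer zero.} Fix $j$, and put $\lambda=\theta a_j/t$ and $w=\alpha+y_j$. Then $w(0)=\alpha$ and
\[
w(t)=\alpha e^{\ii\lambda t}+\int_0^te^{\ii\lambda(t-s)}(v_j-\ii\lambda w)\,ds .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:u2},
\[
\alpha\,|e^{\ii\theta a_j}-1|\le|y_j(t)|+\sqrt{tJ_j(\lambda,\alpha)}<2\delta\alpha .
\]
So $|\theta a_j-2\pi b_j|<\pi\delta$ for some integer $b_j$. Since $\theta\in(6,7)$ and $\delta<1/100$, we have $b_0=1$ and $|\theta-2\pi|<\pi\delta$. For $j\ge1$ this gives
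\[
|a_j-b_j|<\tfrac12\delta(1+|a_j|)\le\delta(1+|a|^2)\le1 .
\]
By \eqref{eq:lip} and \eqref{eq:u1}, $|Q(b_1,\dots,b_m)|<1$, so this integer is zero. Consequently, if $Q$ has no integer zero, then $\tau=\infty$. The clock advances, and $\{0\}$ is not invariant.

\emph{If $Q$ has an integer zero $a$, then $\tau=0$ almost surely.} Take $\theta=2\pi$ and fix $\delta$ satisfying \eqref{eq:u1}. At time $t$, take $\alpha=t^{3/2}$. By Brownian scaling, the probability $p$ of \eqref{eq:u2} does not depend on $t$. At $t=1$, the left sides of \eqref{eq:u2} are continuous functions of $v_j\in L^2[0,1]$. They vanish at $v_j(s)=2\pi\ii a_je^{2\pi\ii a_js}$. Wiener measure gives positive mass to every ball of $L^2[0,1]$, so $p>0$. Hence $\PP_0(\tau\le t)\ge p$ for all $t>0$, and $\PP_0(\tau=0)\ge p$. By Blumenthal's zero--one law, this probability is one. The run then consists of the state $0$ alone, and $\{0\}$ is invariant.
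\end{proof}

\section{Case Studies}\label{sec:cases}

We illustrate the two premises of rule SDI. In both cases $B=\RR^2$ and $V_1=\partial_x$.

\paragraph{Case 1: A disequality.} Let $dx=dW$ and $dy=ax\,dt$, with a parameter $a$, and let $S$ be $x^2+y^2>0$. Since $S$ is open, (Init) holds, and (Step) can fail only at the origin. For $a\ne0$, the bracket $[V_1,V_0]=a\,\partial_y$ gives $D=\RR^2$. The origin is a corner, and $S$ is invariant, although the flow of $V_1$ leaves it. For $a=0$, the leaves are horizontal lines. The origin is then a wall at which (Step) fails. So $S$ is invariant exactly when $a\ne0$.

\paragraph{Case 2: A set that is neither open nor closed.} Let $dx=dW$ and $dy=x^2dt$, and let $S$ be $y>0\vee(x=0\wedge y=0)$. Here $D=\RR^2$, and the cells are given by the signs of $x$ and $y$. The origin is the only corner. Premise (Step) holds for $y>0$, and its antecedent is false at all other points. Applying $\In_{V_1},\In_{V_0},\In_{V_1},\In_{V_0}$ to $S$ in turn gives
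\[
y>0,\qquad y>0\vee(y=0\wedge x\ne0),\qquad y\ge0,\qquad y\ge0 .
\]
So (Init) holds and $S$ is invariant. A single round of $\In_{V_0}\circ\In_{V_1}$ would have rejected the origin, which shows why $\Phi$ is iterated.

\section{Conclusion}\label{sec:concl}

We have given a sound and complete rule for almost-sure invariants of polynomial SDEs. It decides invariance of arbitrary semialgebraic sets on open domains, whereas the problem is undecidable on closed domains. The same analysis reduces almost-sure safety to reachability for ODEs.

Our results concern properties that hold with probability one, and noise fields that are polynomial. Quantitative bounds and square-root diffusions are not covered. These extensions, the complexity of the procedure, and an implementation remain to be studied.

\end{document}
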